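\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\az}{\boldsymbol{\alpha},\mathbf{z}}
\newcommand{\apz}{\boldsymbol{\alpha},\psi(\mathbf{z})}

\title{Liouville Quantum Gravity at the Seiberg bound\\ via Pitman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlation functions of Liouville Quantum Gravity on the sphere vanish when the weight of an insertion reaches the Seiberg bound $Q$. David, Kupiainen, Rhodes and Vargas showed that a nontrivial theory is recovered if each such vertex operator is multiplied by $(-\ln\eps)^{1/2}$, where $\eps$ is the cutoff, or is replaced by its derivative in the weight. We give a short proof of their results, for any number of critical insertions. Pitman's $2M-X$ theorem writes the two renormalized correlation functions as integrals of one bounded functional against two explicit weights. These weights converge to constants in $L^2$, one weakly and the other strongly, and both limits follow by dominated convergence.
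\end{abstract}

\noindent{\bf Key words or phrases:} Liouville Quantum Gravity, Seiberg bound, cusp singularity, Gaussian multiplicative chaos, Seneta--Heyde normalization, Pitman's theorem.

\tableofcontents

\section{Introduction and main results}

Liouville Quantum Gravity (LQG) on the Riemann sphere was constructed in \cite{DKRV} for insertions with weights strictly below the Seiberg bound \cite{Sei}. David, Kupiainen, Rhodes and Vargas then treated insertions lying on the bound \cite{DKRV2}. The purpose of this paper is to give a simpler proof of the three theorems of \cite{DKRV2}. We first recall the model, and then state the theorems and describe the method.

\subsection{Summary of LQG}

Fix $\gamma\in(0,2)$ and $\mu>0$, and let $Q=\frac2\gamma+\frac\gamma2$. We identify $\S^2$ with $\C\cup\{\infty\}$. Let $g$ be a metric conformally equivalent to the round metric $\hat g$, with curvature $R_g$ and volume $\lambda_g$. Let $X_g$ be the Gaussian Free Field (GFF) with zero $\lambda_g$-mean. Details are given in Section \ref{sec:back}. The {\it Liouville field} and the {\it Liouville measure} are
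\[
\phi=c+X_g+\tfrac Q2\ln g,\qquad Z=M[\phi]:=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma\phi_\eps}\,d\lambda .
\]
Here $c\in\R$, $\lambda$ is Lebesgue measure, and $f_\eps(z)$ is the average of $f$ on the circle of center $z$ and radius $\eps$. We write $\LL_g$ for the law of $\phi$ under the infinite measure
\[
\exp\Big(-\frac Q{4\pi}\int R_g\,(c+X_g)\,d\lambda_g\Big)\,dc\,d\P(X_g).
\]
The regularized {\it vertex operator} and {\it derivative vertex operator} are
\begin{align*}
V_{\alpha,\eps}(z)&=\eps^{\alpha^2/2}e^{\alpha(c+X_{g,\eps}(z)+\frac Q2\ln g(z))},\\
\tilde V_{Q,\eps}(z)&=-\partial_\alpha V_{\alpha,\eps}(z)\big|_{\alpha=Q}
=-\big(Q\ln\eps+c+X_{g,\eps}(z)+\tfrac Q2\ln g(z)\big)V_{Q,\eps}(z).
\end{align*}
Throughout the paper, $z_1,\dots,z_n\in\C$ are distinct points and the real weights $\alpha_i$ satisfy
\begin{equation}\label{seiberg}
\alpha_1=\dots=\alpha_k=Q,\qquad \alpha_i<Q\ \text{ for }i>k,\qquad \sigma:=\sum_{i=1}^n\alpha_i-2Q>0 .
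\end{equation}
The points $z_1,\dots,z_k$ are called $Q$-punctures. Let $D_\eps$ be any deterministic Borel set with
\[
U_\eps:=\S^2\setminus\bigcup_{i=1}^nB(z_i,\eps)\ \subset\ D_\eps\ \subset\ \S^2 .
\]
Let $\mathcal M(\S^2)$ be the space of finite measures on $\S^2$ with the weak topology. For $F$ bounded and continuous on $H^{-1}(\S^2)\times\mathcal M(\S^2)$, set
\begin{equation}\label{defPi}
\Pi_{\az,\eps}(F)=\int F(\phi,Z)\prod_{i=1}^nV_{\alpha_i,\eps}(z_i)\;e^{-\mu Z(D_\eps)}\,d\LL_g(\phi).
\end{equation}
We define $\tilde\Pi_{\az,\eps}(F)$ by the same formula with $\tilde V_{Q,\eps}$ at the $Q$-punctures, and we omit $F$ when $F=1$. The ratio $\Pi_{\az,\eps}(F)/\Pi_{\az,\eps}$ defines a probability measure $\P_{\az,\eps}$, with expectation $\E_{\az,\eps}$.

When $k=0$, the correlation function $\Pi_{\az,\eps}$ has a positive limit as $\eps\to0$. When $k\geq1$, it tends to zero \cite{DKRV}.

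\subsection{Main results}

The next three statements are Theorems 1.1--1.3 of \cite{DKRV2}. We refer to the June 2015 version of that paper throughout.

\begin{theorem}\label{th1}
Under \eqref{seiberg}, the limit
\[
\Pi_{\az}:=\lim_{\eps\to0}(-\ln\eps)^{k/2}\,\Pi_{\az,\eps}
\]
exists and belongs to $(0,\infty)$. The law of $c+X_g$ under $\P_{\az,\eps}$ converges weakly on $H^{-1}(\S^2)$.
\end{theorem}

\begin{theorem}\label{th2}
Under \eqref{seiberg}, $\ \lim_{\eps\to0}\tilde\Pi_{\az,\eps}=(\pi/2)^{k/2}\,\Pi_{\az}$.
\end{theorem}

\begin{theorem}\label{th3}
Under \eqref{seiberg}, the law of $(\phi,Z)$ under $\P_{\az,\eps}$ converges weakly on $H^{-1}(\S^2)\times\mathcal M(\S^2)$ to a probability measure $\P_{\az}$, which does not depend on $g$. For every M\"obius map $\psi$ with all $\psi(z_i)$ finite,
\begin{equation}\label{cov}
\E_{\az}F(\phi,Z)=\E_{\apz}F(\phi\circ\psi+Q\ln|\psi'|,\,Z\circ\psi).
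\end{equation}
Under $\P_{\az}$, the volume $Z(\S^2)$ has the Gamma density $\mu^{\sigma/\gamma}\,\Gamma(\sigma/\gamma)^{-1}y^{\sigma/\gamma-1}e^{-\mu y}$ and is independent of $Z/Z(\S^2)$.
\end{theorem}

\noindent{\bf Remark 1.} {\it The limits do not depend on the choice of $D_\eps$. In \cite{DKRV2} the $\eps$-discs around the $Q$-punctures are removed, whereas $D_\eps=\S^2$ corresponds to the definition in \cite{DKRV}. The limiting law is given explicitly by \eqref{defA} and \eqref{limitpair}.}

\medskip\noindent{\bf Remark 2.} {\it The idea of the proof is as follows. The circle averages around a $Q$-puncture form a Brownian motion $B$, observed up to a time $t\sim-\ln\eps$. By Pitman's theorem,
\[
\E\,\Phi(B)=\int_0^\infty\E\Big[\frac{\ind_{\{R_t\geq m\}}}{R_t}\,\Phi(b^{m,t})\Big]dm ,
\]
where $R$ is a $3d$ Bessel process and $b^{m,t}$ is an explicit path with maximum $m$ on $[0,t]$ and value $2m-R_t$ at time $t$. The renormalization $\sqrt t$ thus produces the weight $\sqrt t/R_t$, and the renormalization $-B_t$ produces the weight $1-2m/R_t$. Both are bounded in $L^2$. The Cauchy--Schwarz inequality therefore separates the factor $t^{-1/2}$ from every estimate on the chaos measure, and crude versions of these estimates suffice.}

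\medskip
We end this introduction with a comparison to earlier work. The proof in \cite{DKRV2} is written for one $Q$-puncture. It partitions the probability space according to the maximum of $B$ and changes measure on each piece. It needs negative moments of the chaos between stopping times and along Brownian bridges, and it obtains Theorem \ref{th1} from Theorem \ref{th2} by matching upper and lower bounds at an intermediate scale. None of these steps is needed here. We do keep two ideas from \cite{DKRV2}: the radial decomposition of the field (see also \cite{DMS}), and the observation that a high maximum of $B$ forces a large volume nearby.

Asymptotics of the same type appear in the work of Baverez \cite{Bav} and Baverez and Wong \cite{BW}, who relate them to derivatives of the DOZZ formula. The limiting path is not new either. It is a Brownian motion that climbs to a level $m$ and then descends as a Bessel process, with $m$ distributed according to Lebesgue measure. Such paths describe the limits in \cite{BW} and the $Q^-$ insertions of Ang, Sun and Yu \cite{ASY}. They are also familiar from Brownian penalisations \cite{RVY,NRY}, where Pitman's theorem is used as well. The weight $1/R_t$ goes back to Imhof \cite{Imh}, and its discrete analogue underlies the Seneta--Heyde norming of branching random walks \cite{AS,BM}. Normalizing the GFF on a circle, as we do below, is standard; see for instance \cite{AHS}. The contribution of this paper is the $L^2$ argument of Sections \ref{sec:pitman} and \ref{sec:renorm}.

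\section{Background and notations}\label{sec:back}

We collect here the known results used in the proof.

\medskip\noindent{\bf Basic notations.} Fix $r,\varrho>0$ such that the closed discs $\bar B(z_i,r)$ are disjoint and contained in $B(0,\varrho)$. Put $|z|_+=\max(1,|z|/\varrho)$. The parameters $\eps$ and $t$ are always related by
\[
\eps=re^{-t},\qquad t\geq1 .
\]
The letters $C$ and $\eta$ denote positive constants that may change from line to line. They never depend on $\eps$, on $c$, or on the variable $m$ introduced below.

\medskip\noindent{\bf Metrics on $\S^2$.} The round metric is $\hat g(z)=4(1+|z|^2)^{-2}$. We allow $g=e^\varphi\hat g$ with $\varphi$ continuous on $\S^2$ and $\int|\partial\varphi|^2d\lambda<\infty$. As $R_g\,d\lambda_g=-\Delta\ln g\,d\lambda$, the curvature term is read as
\begin{equation}\label{curv}
\int R_gf\,d\lambda_g=2\int f\,d\lambda_{\hat g}+\int\partial\varphi\cdot\partial f\,d\lambda .
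\end{equation}

\medskip\noindent{\bf Gaussian free fields.} Modulo constants, the GFF is the Gaussian field associated with the form $(f,h)_\nabla=\frac1{2\pi}\int\partial f\cdot\partial h\,d\lambda$, and its law is M\"obius invariant. It belongs to $H^{-1}(\S^2)$ almost surely. We denote by $X$ the version with zero average on the circle $|z|=\varrho$. Its covariance is
\begin{equation}\label{green}
\E[X(z)X(w)]=\ln\frac{\varrho}{|z-w|}+\ln|z|_++\ln|w|_+ .
\end{equation}
We use Girsanov's theorem in the following form. If $N$ is a centered variable, jointly Gaussian with $X$, then weighting by $e^{N-\E N^2/2}$ shifts $X$ by $\E[NX(\cdot)]$.

\medskip\noindent{\bf Gaussian multiplicative chaos.} The limit defining $M[\cdot]$ exists in probability, locally on $\C$. On any open set where $f$ is continuous, $M[X+f]=e^{\gamma f}M[X]$. We write $M=M[X]$ and use three facts.
\begin{itemize}
\item[(M1)] The measure $e^{\frac{\gamma Q}2\ln\hat g}M$ is finite and has no atoms. We have $\E M(dz)=\varrho^{\gamma^2/2}\lambda(dz)$ on $B(0,\varrho)$. The $M$-mass of a ball has negative moments of all orders. See \cite{RV}, in particular Theorem 2.12.
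\item[(M2)] For a M\"obius map $\psi$, almost surely $M[\phi\circ\psi+Q\ln|\psi'|]=M[\phi]\circ\psi$, where $(Z\circ\psi)(A)=Z(\psi(A))$. See \cite[Proposition 2.1]{DS} and \cite{DKRV}.
\item[(M3)] If $\alpha<Q$, then $\int_{B(z_i,r)}|z-z_i|^{-\gamma\alpha}M(dz)<\infty$ almost surely. See \cite[proof of Theorem 3.2]{DKRV}.
\end{itemize}

\medskip\noindent{\bf Pitman's theorem.} Let $R=|\beta|$, where $\beta$ is a standard Brownian motion in $\R^3$ started at $0$. Let $J_s=\inf_{u\geq s}R_u$, which tends to infinity with $s$. The following statements are classical; see \cite{Pit} or \cite[Chapter VI, Theorem 3.5 and Corollary 3.4]{RY}.
\begin{itemize}
\item[(P1)] The process $(2J_s-R_s)_{s\geq0}$ is a standard Brownian motion.
\item[(P2)] Given $(R_s)_{s\leq t}$, the variable $J_t$ is uniform on $[0,R_t]$.
\end{itemize}

\section{Reduction to a shifted field}\label{sec:red}

We begin by removing the background metric. Let $\LL$ be the law of $c+X-2Q\ln|\cdot|_+$ under $e^{-2Qc}\,dc\,d\P$.

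\begin{lemma}\label{free}
Each $\LL_g$ is a positive constant multiple of $\LL$. So is the image of $\LL_{\hat g}$ under $\phi\mapsto\phi\circ\psi+Q\ln|\psi'|$, for every M\"obius map $\psi$.
\end{lemma}

\begin{proof}
Since $dc$ is translation invariant, we may replace $c+X_g$ by $c+X$ in the definition of $\LL_g$. The function $u=\frac Q2\ln g+2Q\ln|\cdot|_+$ has finite Dirichlet energy. The distribution $\Delta\ln|\cdot|_+$ is a uniform measure on the circle $|z|=\varrho$, where $X$ has zero average. Hence \eqref{curv} gives
\[
\frac Q{4\pi}\int R_g\,(c+X)\,d\lambda_g=2Qc+(u,X)_\nabla .
\]
Up to a constant factor, the weight $e^{-(u,X)_\nabla}$ shifts $X$ by $-u$ plus a deterministic constant. Absorbing this constant into $c$ proves the first claim. By the M\"obius invariance of the GFF, the image measure in the second claim is $\LL_{g'}$, where $g'=|\psi'|^2\,\hat g\circ\psi$ is again a metric of curvature $2$.
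\end{proof}

Next we absorb the vertex operators. Under $\LL$, we have $c+X_{g,\eps}(z_i)+\frac Q2\ln g(z_i)=c+X_\eps(z_i)+o(1)$ with a deterministic error. By \eqref{green}, the mean of $\prod_i\eps^{\alpha_i^2/2}e^{\alpha_iX_\eps(z_i)}$ does not depend on $\eps$. Weighting by this product turns $\phi$ into $c+X+H_\eps$, where
\[
H_\eps(z)=\sum_{i=1}^n\alpha_i\ln\frac{\varrho}{|z-z_i|\vee\eps}+\sigma\ln|z|_+ ,\qquad H:=H_0 .
\]
The shift adds $-Q\ln\eps$ plus a constant to $X_\eps(z_i)$ for $i\leq k$, and this cancels the term $Q\ln\eps$ in $\tilde V_{Q,\eps}$. Therefore
\begin{equation}\label{girsanov}
\Pi_{\az,\eps}(F)=K_\eps A_\eps(F),\qquad\tilde\Pi_{\az,\eps}(F)=K_\eps\tilde A_\eps(F),\qquad K_\eps\to K\in(0,\infty),
\end{equation}
with the following notation. Set $\Psi_c(\phi,Z,D)=F(c+\phi,e^{\gamma c}Z)\exp(-\mu e^{\gamma c}Z(D))$. Then
\begin{align}
A_\eps(F)&=\int_\R e^{\sigma c}\,\E\big[\Psi_c(X+h_\eps,e^{\gamma h_\eps}M,D_\eps)\big]dc,\label{Aeps}\\
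\tilde A_\eps(F)&=\int_\R e^{\sigma c}\,\E\Big[\Psi_c(X+h_\eps,e^{\gamma h_\eps}M,D_\eps)\prod_{i=1}^k\big(-c-X_\eps(z_i)-a_{i,\eps}\big)\Big]dc,\label{tAeps}
\end{align}
where $h_\eps=H_\eps$ and the $a_{i,\eps}$ are bounded deterministic numbers. With conformal covariance in mind, we allow in \eqref{Aeps} and \eqref{tAeps} any deterministic continuous functions $h_\eps$ on $\C$ such that
\begin{equation}\label{adm}
h_\eps=H\ \text{ on }U_\eps,\qquad|h_\eps-H_\eps|\leq C .
\end{equation}

\begin{proposition}\label{main}
There are random pairs $(\phi^m,Z^m)$, indexed by $m\in\R_+^k$ and independent of the choice of $h_\eps$, $D_\eps$ and $a_{i,\eps}$, with the following properties. For each $m$, almost surely $0<Z^m(\S^2)<\infty$. For each bounded continuous $F$, the integral
\begin{equation}\label{defA}
A(F)=\int_{\R_+^k}\int_\R e^{\sigma c}\,\E\big[\Psi_c(\phi^m,Z^m,\S^2)\big]\,dc\,dm
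\end{equation}
converges absolutely, and
\[
\lim_{\eps\to0}t^{k/2}A_\eps(F)=(2/\pi)^{k/2}A(F),\qquad\lim_{\eps\to0}\tilde A_\eps(F)=A(F).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}]
We have $0<A(1)<\infty$ and $t\sim-\ln\eps$. So \eqref{girsanov} gives Theorems \ref{th1} and \ref{th2}, together with the convergence of $\E_{\az,\eps}F$ to $A(F)/A(1)$. This limit does not involve $g$.

In \eqref{defA}, take $F=f_1(Z(\S^2))f_2(Z/Z(\S^2))$ and substitute $y=e^{\gamma c}Z^m(\S^2)$. We get
\[
A(F)=\frac1\gamma\int_0^\infty f_1(y)\,y^{\frac\sigma\gamma-1}e^{-\mu y}dy\ \int_{\R_+^k}\E\Big[f_2\Big(\frac{Z^m}{Z^m(\S^2)}\Big)Z^m(\S^2)^{-\frac\sigma\gamma}\Big]dm .
\]
This yields the Gamma law and the independence statement.

To prove \eqref{cov}, take $g=\hat g$ and $D_\eps=\S^2$. Let $\rho_i$ be the image under $\psi^{-1}$ of the uniform probability measure on $\partial B(\psi(z_i),\eps)$. By Lemma \ref{free} and (M2), the law of $(\phi\circ\psi+Q\ln|\psi'|,Z\circ\psi)$ under $\P_{\apz,\eps}$ is the law of $(\phi,Z)$ under the normalization of
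\[
\prod_{i=1}^ne^{\alpha_i\int\phi\,d\rho_i}\;e^{-\mu Z(\S^2)}\,d\LL(\phi).
\]
Girsanov's theorem brings this to the form \eqref{Aeps}, with the shift
\[
h=\sum_{i=1}^n\alpha_i(\ln\varrho-p_i)+\sigma\ln|\cdot|_+,\qquad p_i(z)=\int\ln|z-w|\,\rho_i(dw).
\]
For small $\eps$, the set $\Delta_i=\psi^{-1}(B(\psi(z_i),\eps))$ is a disc, and $\rho_i$ is its harmonic measure seen from $z_i$. Moreover $B(z_i,\eps/\kappa)\subset\Delta_i\subset B(z_i,\kappa\eps)$ for some $\kappa$ depending only on $\psi$ and $\mathbf z$. The continuous function $p_i$ equals $\ln|z-z_i|$ outside $\Delta_i$ and is harmonic inside. By the maximum principle, $|p_i-\ln\eps|\leq\ln\kappa$ on $\Delta_i$. Thus $h$ satisfies \eqref{adm} with $\kappa\eps$ in place of $\eps$, and Proposition \ref{main} gives
\[
\E_{\apz,\eps}F(\phi\circ\psi+Q\ln|\psi'|,Z\circ\psi)\longrightarrow A(F)/A(1).
\]
The change of coordinates is continuous on $H^{-1}(\S^2)\times\mathcal M(\S^2)$, so \eqref{cov} follows.
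\end{proof}

It remains to prove Proposition \ref{main}.

\section{Decomposition of the GFF and of the chaos measure}\label{sec:dec}

For $i\leq k$, let $s_i(z)=\max(0,\ln\frac r{|z-z_i|})$. Given continuous paths $b=(b^1,\dots,b^k)$ started at $0$, define the function $[b](z)=\sum_{i\leq k}b^i_{s_i(z)}$. It vanishes outside the discs $B(z_i,r)$, $i\leq k$. We put
\[
\xi_i=X_r(z_i),\qquad B^i_s=X_{re^{-s}}(z_i)-\xi_i,\qquad Y=X-[B],\qquad\nu=e^{\gamma(H-[B])}M .
\]
Let $\nu_i$ be the measure on $(0,\infty)$ obtained by restricting $\nu$ to $B(z_i,r)$ and pushing it forward by $s_i$.

\begin{lemma}\label{dec}
\begin{itemize}
\item[(i)] The processes $B^1,\dots,B^k$ are independent standard Brownian motions, and they are independent of $(Y,\nu,\xi)$.
\item[(ii)] $\E\,\nu_i(ds)\leq C\,ds$.
\item[(iii)] For every $q>0$, we have $\E[\nu(U_r)^{-q}]<\infty$ and $\sup_{a\geq0}\E[\nu_i((a,a+1])^{-q}]<\infty$.
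\end{itemize}
\end{lemma}

\begin{proof}
(i) Formula \eqref{green} gives $\E[B^i_sX(z)]=s\wedge s_i(z)$. Averaging over circles, we find $\E[B^i_sB^j_{s'}]=\delta_{ij}(s\wedge s')$ and $\E[B^i_s\xi_j]=0$. Hence $\E[B^i_sY(z)]=0$. All these variables are jointly Gaussian, so $B$ is independent of $(Y,\xi)$. Finally, $\nu$ equals $e^{\gamma H}M[Y]$ away from the points $z_i$, so it is a function of $Y$.

(ii) Take expectations in $e^{\gamma[B]}\nu=e^{\gamma H}M$. On $B(z_i,r)$ we have $H=Qs_i+O(1)$, so (i) and (M1) give $e^{\gamma^2s_i/2}\,\E\nu(dz)\leq Ce^{\gamma Qs_i}\lambda(dz)$. In polar coordinates $\lambda(dz)=r^2e^{-2s}ds\,d\theta$. The exponents cancel because $\gamma Q=2+\gamma^2/2$.

(iii) On $U_r$ we have $\nu=e^{\gamma H}M$, so the first bound follows from (M1). For the second, consider
\[
\bar\nu(dz)=e^{-\gamma X_{|z-z_i|}(z_i)}\,|z-z_i|^{-\gamma Q}M(dz).
\]
This measure depends only on $X$ modulo constants. By (M2), its law is therefore invariant under dilations centered at $z_i$. In particular, the masses $\bar\nu(a<s_i\leq a+1)$, $a\geq0$, all have the same law. For $a=0$ the mass is at least
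\[
C^{-1}\exp\big(-\gamma\xi_i-\gamma\max_{[0,1]}B^i\big)\,M(0<s_i\leq1),
\]
which has all negative moments by (M1) and H\"older's inequality. Since $\nu\geq C^{-1}e^{\gamma\xi_i}\bar\nu$ on $B(z_i,r)$, one more use of H\"older's inequality completes the proof.
\end{proof}

\section{Pitman's representation of the correlation functions}\label{sec:pitman}

Let $R^i=|\beta^i|$, $i\leq k$, be independent $3d$ Bessel processes started at $0$ and independent of $X$. For $m\in\R_+^k$, write $|m|=\max_im_i$ and
\[
E_t^m=\{R^i_t\geq m_i\text{ for all }i\leq k\}.
\]
We define paths $b^{m,t}$ (on the event $E_t^m$) and $b^m$ one coordinate at a time. Omitting the index $i$, they are
\begin{equation}\label{paths}
b^{m,t}_s=\begin{cases}2\big(m\wedge\inf_{[s,t]}R\big)-R_s,&s\leq t,\\[1mm] 2m-R_t+B_s-B_t,&s\geq t,\end{cases}
\qquad\qquad b^m_s=2(m\wedge J_s)-R_s .
\end{equation}
For $s\leq t$ we have $J_s=J_t\wedge\inf_{[s,t]}R$. So (P1) says that $b^{m,t}$ is a Brownian motion when $m$ is taken equal to $J_t$. By (P2), for every integrable functional $\Phi$,
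\begin{equation}\label{pitman}
\E\,\Phi(B)=\int_{\R_+^k}\E\Big[\frac{\ind_{E^m_t}}{R^1_t\cdots R^k_t}\,\Phi(b^{m,t})\Big]dm .
\end{equation}
By Lemma \ref{dec}(i), the functional $\Phi$ may also depend on $(Y,\nu,\xi)$.

Replacing $B$ by $b^{m,t}$ in the pair $(X+h_\eps,e^{\gamma h_\eps}M)$ gives
\[
\phi^{m,t}=Y+[b^{m,t}]+h_\eps,\qquad Z^{m,t}=e^{\gamma([b^{m,t}]+h_\eps-H)}\nu .
\]
The pairs announced in Proposition \ref{main} are
\begin{equation}\label{limitpair}
\phi^m=Y+[b^m]+H,\qquad Z^m=e^{\gamma[b^m]}\nu .
\end{equation}
Set
\[
W_t(c,m)=\ind_{E_t^m}\Psi_c(\phi^{m,t},Z^{m,t},D_\eps),\qquad W(c,m)=\Psi_c(\phi^m,Z^m,\S^2).
\]
Recall that $X_\eps(z_i)=\xi_i+B^i_t$ and that $b^{m,t}_t=2m-R_t$. Applying \eqref{pitman} to \eqref{Aeps} and \eqref{tAeps}, we obtain the exact formulas
\begin{align}
t^{k/2}A_\eps(F)&=\iint e^{\sigma c}\,\E[w_t\,W_t(c,m)]\,dc\,dm,& w_t&=\prod_{i=1}^k\frac{\sqrt t}{R^i_t},\label{rep1}\\
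\tilde A_\eps(F)&=\iint e^{\sigma c}\,\E[\tilde w_t\,W_t(c,m)]\,dc\,dm,&\tilde w_t&=\prod_{i=1}^k\Big(1-\frac{2m_i+c+\xi_i+a_{i,\eps}}{R^i_t}\Big).\label{rep2}
\end{align}
The bounds of Section \ref{sec:renorm} show that these integrals converge absolutely. We need two facts about $W_t$.

\begin{lemma}\label{conv}
Fix $c$ and $m$. Then $0<Z^m(\S^2)<\infty$ almost surely, and $W_t(c,m)\to W(c,m)$ in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Outside the discs $B(z_i,r)$, $i\leq k$, the measure $Z^m$ equals $e^{\gamma H}M$. It is nonzero there. It is finite there by (M1) and (M3), because $H-\frac Q2\ln\hat g$ is bounded near infinity. For $i\leq k$, the inequality $b^m_s\leq2m-R_s$, Lemma \ref{dec}(ii) and Lemma \ref{aux}(a) give
\[
\E\,Z^m(B(z_i,r))\leq Ce^{2\gamma m_i}\int_0^\infty\E[e^{-\gamma R_s}]\,ds<\infty .
\]
So $Z^m$ is a finite measure without atoms. In particular, $Z^m(\S^2\setminus U_\eps)\to0$.

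The event $\{J^i_t>m_i\text{ for all }i\leq k\}$ is contained in $E^m_t$, and its probability tends to $1$. On this event $b^{m,t}=b^m$ on $[0,t]$, so $(\phi^{m,t},Z^{m,t})$ and $(\phi^m,Z^m)$ agree on $U_\eps$. It remains to check that the discs $B(z_i,\eps)$ are negligible.

We start with the measures. For $i\leq k$, we have $h_\eps-H\leq C-Q(s_i-t)$ on $B(z_i,\eps)$. By \eqref{paths}, Lemma \ref{dec}(ii) and independence,
\[
\E\big[\ind_{E_t^m}Z^{m,t}(B(z_i,\eps))\big]\leq Ce^{2\gamma m_i}\,\E[e^{-\gamma R_t}]\int_0^\infty e^{(\gamma^2/2-\gamma Q)s}ds .
\]
The integral equals $1/2$, so the right side tends to $0$. For $i>k$, we have $Z^{m,t}\leq C(1+e^{\gamma H})M$ on $B(z_i,\eps)$, and the mass of this disc tends to $0$ by (M3).

We turn to the fields. By \eqref{adm}, $h_\eps-H\to0$ in $L^2(\lambda_{\hat g})$. For $s\geq t$ we have $|b^m_s|\leq R_s$ and, on $E^m_t$, $|b^{m,t}_s|\leq R_t+|B_s-B_t|$. Hence, for $i\leq k$,
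\[
\E\Big[\ind_{E^m_t}\int_{B(z_i,\eps)}\big([b^{m,t}]-[b^m]\big)^2d\lambda\Big]\leq C\int_t^\infty se^{-2s}ds\longrightarrow0 .
\]

We have shown that, in probability, $\phi^{m,t}\to\phi^m$ in $H^{-1}(\S^2)$, $Z^{m,t}\to Z^m$ in total variation, and $Z^{m,t}(D_\eps)\to Z^m(\S^2)$. Thus $W_t\to W$ in probability. The convergence holds in $L^2$ because $|W_t|\leq\sup|F|$.
\end{proof}

\begin{lemma}\label{dom}
For all $t\geq1$, $c\in\R$ and $m\in\R_+^k$, we have $\ e^{\sigma c}\,\|W_t(c,m)\|_{L^2}\leq Ce^{-\sigma|c|/2-\eta|m|}$.
\end{lemma}

\begin{proof}
For $q>0$, the inequality $e^{-2\mu y}\leq Cy^{-q}$ gives
\[
\E[W_t(c,m)^2]\leq Ce^{-q\gamma c}\,\E\big[\ind_{E^m_t}Z^{m,t}(U_\eps)^{-q}\big].
\]
We take $q=\sigma/\gamma$ if $c\leq0$ and $q=3\sigma/\gamma$ if $c>0$. It then suffices to prove that, for each fixed $q>0$,
\begin{equation}\label{negmom}
\E\big[\ind_{E^m_t}Z^{m,t}(U_\eps)^{-q}\big]\leq Ce^{-\eta|m|}.
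\end{equation}
We always have $Z^{m,t}(U_\eps)\geq\nu(U_r)$, which settles the case $|m|=0$. Otherwise we may assume that $x:=|m|=m_1>0$. Write $R=R^1$, and let $b$ be the first coordinate of $b^{m,t}$. Consider the event
\begin{equation}\label{good}
G_x=\{J_{e^x}>x\}\cap\big\{|R_s-R_{s'}|\leq x/4\text{ for all }s,s'\in[0,e^x]\text{ with }|s-s'|\leq1\big\}.
\end{equation}
By Lemma \ref{aux}(b), $\P(G_x^c)\leq Ce^{-x/4}$.

On $E^m_t\cap G_x$, let $\tau$ be the last time in $[0,t]$ at which $R$ equals $x$. The definition of $G_x$ forces $1<\tau<e^x$. Let $s\in[\tau-1,\tau]$. Since $R_\tau=x$ and $R\geq x$ on $[\tau,t]$, we have $x\wedge\inf_{[s,t]}R=R_u$ for some $u\in[s,\tau]$. Hence
\[
b_s=R_\tau+(R_u-R_\tau)+(R_u-R_s)\geq x-\frac x4-\frac x4=\frac x2 .
\]
The annulus $\{\tau-1<s_1\leq\tau\}$ lies in $U_\eps$, so $Z^{m,t}(U_\eps)\geq e^{\gamma x/2}\nu_1((\tau-1,\tau])$.

Now $\tau$, $G_x$ and $E^m_t$ are determined by the Bessel processes, which are independent of $\nu$. The left side of \eqref{negmom} is therefore at most
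\[
e^{-q\gamma x/2}\sup_{a\geq0}\E\big[\nu_1((a,a+1])^{-q}\big]+\P(G_x^c)\,\E\big[\nu(U_r)^{-q}\big].
\]
Lemma \ref{dec}(iii) concludes the proof.
\end{proof}

\section{Renormalization of the $Q$-punctures}\label{sec:renorm}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{aux}(a), for every $t$,
\[
\E\,w_t=(2/\pi)^{k/2},\qquad\|w_t\|_{L^2}=1 .
\]
For $t\geq u$, the variable $w_t$ belongs to the space of $L^2$ variables measurable with respect to $(\beta^i_s)_{s\geq u,\,i\leq k}$. This space is weakly closed. Every weak limit point of $w_t$ as $t\to\infty$ is therefore measurable with respect to the tail $\sigma$-algebra of a Brownian motion in $\R^{3k}$. That $\sigma$-algebra is trivial, so the limit point is a constant, equal to the common mean of the $w_t$. By weak compactness,
\begin{equation}\label{weak}
w_t\longrightarrow(2/\pi)^{k/2}\quad\text{weakly in }L^2 .
\end{equation}
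For the second weight, we expand the product in \eqref{rep2}. The Gaussian vector $\xi$ is independent of the $R^i$, and $\|1/R^i_t\|_{L^2}=t^{-1/2}$. So
\begin{equation}\label{strong}
\|\tilde w_t-1\|_{L^2}\leq C(1+|c|+|m|)^k\,t^{-1/2}.
\end{equation}

Fix $(c,m)$. Since $W_t\to W$ strongly in $L^2$ by Lemma \ref{conv}, \eqref{weak} and \eqref{strong} give
\[
\E[w_tW_t]\to(2/\pi)^{k/2}\,\E W,\qquad\E[\tilde w_tW_t]\to\E W .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{dom},
\[
e^{\sigma c}\,\E\big[(w_t+|\tilde w_t|)\,|W_t|\big]\leq C(1+|c|+|m|)^k\,e^{-\sigma|c|/2-\eta|m|},
\]
and the right side is integrable on $\R\times\R_+^k$. Dominated convergence in \eqref{rep1} and \eqref{rep2} yields both limits, as well as the absolute convergence of \eqref{defA}.
\end{proof}

\appendix
\section{Auxiliary lemma}

\begin{lemma}\label{aux}
Let $R=|\beta|$ be a $3d$ Bessel process started at $0$.
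\begin{itemize}
\item[(a)] For $t>0$, we have $\E R_t^{-1}=\sqrt{2/(\pi t)}$, $\ \E R_t^{-2}=1/t$ and $\E e^{-\gamma R_t}\leq1\wedge Ct^{-3/2}$.
\item[(b)] For $x>0$, the event \eqref{good} satisfies $\P(G_x^c)\leq Ce^{-x/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by integrating against the density $\sqrt{2/\pi}\,t^{-3/2}y^2e^{-y^2/(2t)}$ of $R_t$.

For (b), (P2) and (a) give $\P(J_{e^x}\leq x)\leq x\,\E[1/R_{e^x}]\leq xe^{-x/2}$. If the second condition in \eqref{good} fails, then $\sup_{u\leq2}|\beta_{j+u}-\beta_j|>x/8$ for some integer $j\in[0,e^x]$. By a union bound and the reflection principle, this has probability at most $Ce^{x}e^{-\eta x^2}$. Both bounds are at most $Ce^{-x/4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. A\"id\'ekon, Z. Shi: The Seneta--Heyde scaling for the branching random walk, {\it Ann. Probab.} 42 (2014), 959--993.

\bibitem{AHS} M. Ang, N. Holden, X. Sun: Integrability of SLE via conformal welding of random surfaces, arXiv:2104.09477.

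\bibitem{ASY} M. Ang, X. Sun, P. Yu: Quantum triangles and imaginary geometry flow lines, arXiv:2211.04580.

\bibitem{Bav} G. Baverez: Modular bootstrap agrees with path integral in the large moduli limit, arXiv:1805.09766.

\bibitem{BW} G. Baverez, M. D. Wong: Fusion asymptotics for Liouville correlation functions, arXiv:1807.10207.

\bibitem{BM} P. Boutaud, P. Maillard: A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions, {\it Electron. J. Probab.} 24 (2019); arXiv:1902.05330.

\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas: Liouville quantum gravity on the Riemann sphere, {\it Comm. Math. Phys.} 342 (2016), 869--907.

\bibitem{DKRV2} F. David, A. Kupiainen, R. Rhodes, V. Vargas: Renormalizability of Liouville Quantum Gravity at the Seiberg bound, arXiv:1506.01968v1. Published as: Renormalizability of Liouville quantum field theory at the Seiberg bound, {\it Electron. J. Probab.} 22 (2017), paper no.~93.

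\bibitem{DMS} B. Duplantier, J. Miller, S. Sheffield: Liouville quantum gravity as a mating of trees, {\it Ast\'erisque} 427 (2021).

\bibitem{DS} B. Duplantier, S. Sheffield: Liouville quantum gravity and KPZ, {\it Invent. Math.} 185 (2011), 333--393.

\bibitem{Imh} J.-P. Imhof: Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications, {\it J. Appl. Probab.} 21 (1984), 500--510.

\bibitem{NRY} J. Najnudel, B. Roynette, M. Yor: A global view of Brownian penalisations, arXiv:0905.2220.

\bibitem{Pit} J. W. Pitman: One-dimensional Brownian motion and the three-dimensional Bessel process, {\it Adv. Appl. Probab.} 7 (1975), 511--526.

\bibitem{RY} D. Revuz, M. Yor: {\it Continuous Martingales and Brownian Motion}, third edition, Springer, 1999.

\bibitem{RV} R. Rhodes, V. Vargas: Gaussian multiplicative chaos and applications: a review, {\it Probab. Surv.} 11 (2014), 315--392.

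\bibitem{RVY} B. Roynette, P. Vallois, M. Yor: Limiting laws for long Brownian bridges perturbed by their one-sided maximum, III, arXiv:math/0511102.

\bibitem{Sei} N. Seiberg: Notes on quantum Liouville theory and quantum gravity, {\it Progr. Theoret. Phys. Suppl.} 102 (1990), 319--349.

\end{thebibliography}

\end{document}
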